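\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}

\newenvironment{enuma}{\begin{enumerate}[\rm(a)]\setlength{\itemsep}{4pt}}{\end{enumerate}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bt}[1]{\mathbf{#1}}
\newcommand{\calh}{\mathcal{H}}

\begin{document}

\title[Direct decompositions of finite algebras]
{A dichotomy theorem for direct decompositions of finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite algebra, given by its operation tables, can be written
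as a direct product of indecomposable algebras in polynomial time whenever it
has a Taylor term. The term need not be known to the algorithm. This applies
to loops, to quasigroups, and to all finite algebras in congruence modular
varieties, and the method also works for finite monoids. In contrast, it is
NP-complete to decide whether an arbitrary finite algebra is a nontrivial
direct product. Together, these results determine the complexity of direct
decomposition under every strong idempotent Mal'cev condition.
\end{abstract}

\maketitle

A \emph{finite algebra} is a nonempty finite set $A$ with finitely many basic
operations $A^r\to A$, which we always assume are given by their tables. It is
\emph{decomposable} if it is isomorphic to a product of two algebras with more
than one element each, and \emph{indecomposable} if $|A|>1$ and it is not
decomposable. A \emph{Taylor term} for $A$ is a term operation $t$, of some
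arity $k$, such that $t(x,\dots,x)=x$, and such that for each $1\le i\le k$
there is an identity
\[ t(u_1,\dots,u_k)=t(v_1,\dots,v_k) \]
in which all $u_j$ and $v_j$ are among the two variables $x,y$, and
$u_i\ne v_i$. Groups, rings, loops, quasigroups, lattices and semilattices have
Taylor terms, whatever further operations are added to them. So does each
algebra in a congruence modular variety.

One can test in polynomial time whether a finite algebra is simple, and whether
it is subdirectly irreducible. Bergman and Slutzki \cite{BS} showed that both
problems are complete for nondeterministic logarithmic space. These tests only
involve principal congruences, and do not detect direct factors. As far as we
know, the complexity of testing direct indecomposability has remained open.

Polynomial time algorithms have been found in special classes. For groups, they
are due to Kayal and Nezhmetdinov \cite{KN}, and to Wilson \cite{Wilson}, whose
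algorithm applies even to permutation groups given by generators. Rings and
modules can be handled by linear algebra. For graphs, there are algorithms for
the strong product in the connected case \cite{FS}, and for the direct product
in the connected nonbipartite case \cite{Imrich}, while primality of arbitrary
graphs under the direct product is at least as hard as graph isomorphism
\cite{CMM}. We know of no earlier polynomial time algorithm for all loops, all
quasigroups, or all monoids. Our main theorem covers these three classes, as
well as groups and rings given by tables.

\begin{Th} \label{ThA}
There is a polynomial time algorithm which takes as input a finite algebra $A$
that either has a Taylor term or is a monoid, and returns indecomposable
algebras $A_1,\dots,A_k$ together with an isomorphism
\[ A\cong A_1\times\dots\times A_k. \]
\end{Th}

The signature is part of the input, and the Taylor term is not. The second
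point matters, since deciding whether a finite algebra has such a term is
EXPTIME-complete \cite{FV}. Unless $\mathrm{P}=\mathrm{NP}$, some hypothesis on
$A$ is needed.

\begin{Th} \label{ThB}
It is NP-complete to decide whether a finite algebra is decomposable. This
remains true for algebras whose basic operations are seven unary operations.
\end{Th}

Theorem \ref{ThA} is deduced from Theorem \ref{t:main}, where one can also
impose conditions on the two projections. Another consequence of that theorem
is a test for whether a given congruence is the kernel of a direct projection
(Corollary \ref{c:factor}). Theorems \ref{ThA} and \ref{ThB} combine to give the
dichotomy in the title (Corollary \ref{c:dich}).

The algorithm has three steps. We first define a congruence $\zeta$, closely
related to the center, and show by a counting argument that the direct
decompositions of $A$ induce at most $|A|$ decompositions of $A/\zeta$. This
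holds for every finite algebra. It works by attaching to $A/\zeta$ a graph which
turns direct products into Cartesian products, a device that goes back to the
Cartesian skeletons of \cite{FS} and \cite{Imrich}. Next, we lift a
decomposition of $A/\zeta$ to a homomorphism $d\colon A^2\to A$ with $d(x,x)=x$,
by solving linear equations. Finally, a form of Fitting's lemma converts $d$
into a decomposition of $A$. For groups, the maps $d$ correspond to normal
endomorphisms, and the last step is part of the classical proof of the
Krull-Remak-Schmidt theorem \cite[\S\,2.4]{Suzuki}. See \cite{JT} for algebras
with a neutral element, and \cite[\S\,4]{Oliver} for fusion systems, where
normal endomorphisms are also defined by the existence of a complementary
summand. The algebras considered here need not have a one-element subalgebra,
so we must work with maps of two variables.

The results quoted from the literature are collected in Section 1. The
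congruence $\zeta$ is studied in Section 2, the linear equations are set up in
Section 3, and the Fitting lemma is shown in Section 4. Theorem \ref{ThA} is
proved in Section 5 and Theorem \ref{ThB} in Section 6.

\medskip

\noindent\textbf{Notation and conventions:} Throughout, $n=|A|$. The size of the
input is $n$ plus the total size of the tables, to which an $r$-ary operation
contributes $n^r$. A \emph{polynomial} of $A$ is an operation built from the
basic operations, the projections and the constants; for a term operation,
constants are not allowed. Bold letters denote tuples, and operations are
applied to tuples coordinatewise.

\section{Splittings, Taylor terms, and Cartesian products}

We start by recalling how a direct decomposition is encoded by one binary
operation. Such operations are called decomposition functions in \cite{CJT}.

\begin{Defi} \label{d:split}
A \emph{splitting} of an algebra $A$ is a homomorphism $d\colon A^2\to A$ such
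that for all $x,y,z\in A$,
\[ d(x,x)=x \qquad\text{and}\qquad d(d(x,y),z)=d(x,z)=d(x,d(y,z)). \]
For each splitting $d$, set
\[ \alpha_d=\{(x,y)\mid d(x,y)=y\} \qquad\text{and}\qquad
   \beta_d=\{(x,y)\mid d(x,y)=x\}. \]
We call $d$ \emph{proper} if neither $\alpha_d$ nor $\beta_d$ is the equality
relation.
\end{Defi}

\begin{Lem}[{\cite[\S\,4.4]{MMT}}] \label{l:split}
If $A=B\times C$, then $((x_1,x_2),(y_1,y_2))\mapsto(x_1,y_2)$ is a splitting of
$A$. Conversely, if $d$ is a splitting of $A$, then $\alpha_d$ and $\beta_d$ are
congruences, the natural map $A\to A/\alpha_d\times A/\beta_d$ is an
isomorphism, and $d$ is the splitting defined by this isomorphism.
\end{Lem}

In particular, $A$ is decomposable if and only if it has a proper splitting.

We need one result from tame congruence theory. A \emph{$2$-snag} of $A$ is a
pair $(a,b)$ of distinct elements for which there is a binary polynomial $f$
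with $f(a,a)=f(a,b)=f(b,a)=a$ and $f(b,b)=b$.

\begin{Thm}[Hobby and McKenzie] \label{t:HM}
Let $A$ be a finite algebra with a Taylor term, and let $\theta$ be a congruence
of $A$ that contains no $2$-snag. Then $A$ has a ternary term operation $m$ such
that
\[ m(x,y,y)=x=m(y,y,x) \qquad\text{for all $(x,y)\in\theta$.} \]
\end{Thm}

\begin{proof}
The variety generated by $A$ omits type $\mathbf1$ by \cite[Theorem 9.6]{HM},
and $\theta$ is solvable by \cite[Theorem 7.2]{HM}. So the term exists by
\cite[Theorem 7.12]{HM}.
\end{proof}

The \emph{Cartesian product} $\Gamma'\mathbin{\square}\Gamma''$ of two graphs
has as vertices the pairs of vertices. Two pairs are adjacent when they are
equal in one coordinate and adjacent in the other. The next theorem combines the
strong form of the Sabidussi-Vizing theorem \cite[Chapter 6]{HIK} with the
algorithm in \cite{FHS}.

\begin{Thm} \label{t:cart}
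Given a finite connected graph $\Gamma$, one can find in polynomial time graphs
$\Gamma_1,\dots,\Gamma_s$ with at least two vertices each, and an isomorphism
$\Gamma\cong\Gamma_1\mathbin{\square}\cdots\mathbin{\square}\Gamma_s$, with the
following property. For each isomorphism
$\Gamma\cong\Gamma'\mathbin{\square}\Gamma''$, there is
$I\subseteq\{1,\dots,s\}$ such that two vertices have the same image in
$\Gamma'$ exactly when their coordinates agree for all $i\in I$, and the same
image in $\Gamma''$ exactly when their coordinates agree for all $i\notin I$.
\end{Thm}

Two routine computations will be used several times.

\begin{Lem} \label{l:routine}
Each of the following can be done in polynomial time.
\begin{enuma}
\item Given a finite algebra $A$ and $\bt u_1,\dots,\bt u_4\in A^4$, list all
elements $h(\bt u_1,\dots,\bt u_4)\in A^4$ for $4$-ary polynomials $h$, and give
for each of them the table of one such $h$.
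\item Solve, or show to be unsolvable, a system of equations of the form
$\sum_i\varphi_i(v_i)=b$. Here each unknown $v_i$ lies in a finite abelian
group, each equation takes place in a finite abelian group, the $\varphi_i$ are
homomorphisms, and all groups and maps are given by tables.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a) } Start with the projections and constants. Repeatedly apply a basic
operation to polynomials already kept, and keep the result only if its value at
$(\bt u_1,\dots,\bt u_4)$ is new. At most $n^4$ polynomials are kept. Each
search for a new one examines at most $(n^r)^4$ tuples for each $r$-ary basic
operation.

\smallskip

\noindent\textbf{(b) } Write each group as a sum of cyclic groups, which is easy
to do from its table. The system then becomes a system of linear congruences
over the integers, and this can be solved by computing a Smith normal form
\cite{KB}.
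\end{proof}

Part (b) also allows conditions saying that $\sum_i\varphi_i(v_i)$ lies in a
given coset of a subgroup, since such a condition is an equation in the quotient
group.

\section{Splittings modulo a central congruence}

In this section, $A$ is an arbitrary finite algebra.

\begin{Defi} \label{d:zeta}
For a $4$-ary polynomial $h$ of $A$ and $a\in A$, set
\[ E_h(a)=\{(\bt y,\bt z)\in A^3\times A^3 \mid h(a,\bt y)=h(a,\bt z)\}. \]
Let $\zeta$ be the set of all $(a,b)\in A^2$ such that $E_h(a)=E_h(b)$ for every
$4$-ary polynomial $h$. We write $\bar a$ for the $\zeta$-class of $a$.
\end{Defi}

If polynomials of all arities were allowed, this would be the usual definition
of the center of an algebra (see \cite{FM}). We bound the arity so that the
elements of $E_h(a)$ can be counted.

\begin{Lem} \label{l:zeta}
\begin{enuma}
\item The relation $\zeta$ is a congruence, and contains no $2$-snag.
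\item One can compute in polynomial time the relation $\zeta$, and the tables of
a family $\calh$ of at most $n^2$ polynomials of arity $4$, such that
$(a,b)\in\zeta$ if and only if $E_h(a)=E_h(b)$ for all $h\in\calh$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a) } Clearly $\zeta$ is an equivalence relation. If $p$ is a unary
polynomial and $h$ is a $4$-ary polynomial, then so is
$(x,\bt y)\mapsto h(p(x),\bt y)$. Hence $\zeta$ is preserved by all unary
polynomials, and is a congruence. If $(a,b)\in\zeta$ and $f$ is a binary
polynomial with $f(a,a)=f(a,b)$, then $f(b,a)=f(b,b)$. So $(a,b)$ is not a
$2$-snag.

\smallskip

\noindent\textbf{(b) } For each choice of $a,b\in A$ and $\bt y,\bt z\in A^3$,
apply Lemma \ref{l:routine}(a) to $(a,a,b,b)$ and the three tuples
$(y_i,z_i,y_i,z_i)$. This lists all quadruples
\[ \bigl(h(a,\bt y),\,h(a,\bt z),\,h(b,\bt y),\,h(b,\bt z)\bigr). \]
We can thus decide whether $(a,b)\in\zeta$. If not, we find some $h$ with
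$E_h(a)\ne E_h(b)$, and put it in $\calh$.
\end{proof}

An algebra can have superpolynomially many splittings: an elementary abelian
$2$-group is an example. The next proposition shows that this does not happen
modulo $\zeta$.

\begin{Prop} \label{p:list}
Let $A$ be a finite algebra.
\begin{enuma}
\item Each splitting $d$ of $A$ induces a splitting $\bar d$ of $A/\zeta$, where
$\bar d(\bar x,\bar y)=\overline{d(x,y)}$.
\item One can compute in polynomial time a list of at most $n$ splittings of
$A/\zeta$ which contains $\bar d$ for every splitting $d$ of $A$.
\end{enuma}
\end{Prop}

\begin{proof}
Let $\calh$ be as in Lemma \ref{l:zeta}(b). For $a,b\in A$, set
\begin{equation} \label{e:w}
w(a,b)=\prod_{h\in\calh}\frac{|E_h(a)|\cdot|E_h(b)|}{|E_h(a)\cap E_h(b)|^2}\,.
\end{equation}
The denominators are nonzero, since each $E_h(a)$ contains all pairs
$(\bt y,\bt y)$. Thus $w(a,b)=w(b,a)\ge1$, with equality exactly when
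$(a,b)\in\zeta$. Also, $w(a,b)$ depends only on $\bar a$ and $\bar b$, so we can
regard $w$ as a function on pairs of elements of $Q=A/\zeta$. Its values are
rational numbers which can be computed exactly in polynomial time.

\smallskip

\noindent\textbf{(a) } Let $d$ be the splitting defined by a decomposition
$A=A_1\times A_2$. Each polynomial $h$ of $A$ acts coordinatewise, via
polynomials $h_1$ of $A_1$ and $h_2$ of $A_2$. So for $a=(a_1,a_2)$, we have
$E_h(a)=E_{h_1}(a_1)\times E_{h_2}(a_2)$ under the obvious identification. It
follows that
\begin{equation} \label{e:mult}
w(a,b)=w_1(a_1,b_1)\,w_2(a_2,b_2),
\end{equation}
where $w_i$ is defined on $A_i$ by formula \eqref{e:w}, using the family
$(h_i)_{h\in\calh}$. The condition $w_i(a_i,b_i)=1$ defines an equivalence
relation $\zeta_i$ on $A_i$, and $w_i$ depends only on $\zeta_i$-classes. By
\eqref{e:mult}, $\zeta=\zeta_1\times\zeta_2$. Hence $Q=Q_1\times Q_2$ as a set,
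where $Q_i=A_i/\zeta_i$, and $d$ induces the operation
$\bar d(a,b)=(a_1,b_2)$ on $Q$. This operation is a homomorphism and satisfies
the identities in Definition \ref{d:split}, since the same is true of $d$.

\smallskip

\noindent\textbf{(b) } Say that $c\in Q\smallsetminus\{a,b\}$ lies
\emph{between} two distinct elements $a,b\in Q$ if
\[ w(a,c)\,w(c,b)\le w(a,b). \]
Let $\Gamma$ be the graph on $Q$ in which distinct elements are adjacent when no
element lies between them. If $c$ lies between $a$ and $b$, then $w(a,c)$ and
$w(c,b)$ are both strictly less than $w(a,b)$. So by induction on $w(a,b)$, any
two vertices are joined by a path, and $\Gamma$ is connected.

Now let $d$ and $Q=Q_1\times Q_2$ be as in the proof of (a), and define a graph
$\Gamma^{(i)}$ on $Q_i$ from $w_i$ in the same way. We claim that
$\Gamma=\Gamma^{(1)}\mathbin{\square}\Gamma^{(2)}$. If $a$ and $b$ differ in both
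coordinates, then $(b_1,a_2)$ lies between them by \eqref{e:mult}, so they are
not adjacent.

Assume that $a_1\ne b_1$ and $a_2=b_2$. For each $c\in Q$,
\[ w(a,c)\,w(c,b)=w_1(a_1,c_1)\,w_1(c_1,b_1)\,w_2(a_2,c_2)^2,
   \qquad w(a,b)=w_1(a_1,b_1). \]
So if $c_1$ lies between $a_1$ and $b_1$, then $(c_1,a_2)$ lies between $a$ and
$b$. Conversely, let $c$ lie between $a$ and $b$. If $c_1\in\{a_1,b_1\}$, then
the displayed formulas force $w_2(a_2,c_2)=1$, and hence $c\in\{a,b\}$, which is
excluded. Thus $c_1\notin\{a_1,b_1\}$, and $c_1$ lies between $a_1$ and $b_1$.
The case where $a_1=b_1$ is symmetric, and this proves the claim.

The graph $\Gamma$ does not depend on $d$. Compute its factorization into
$\Gamma_1,\dots,\Gamma_s$ as in Theorem \ref{t:cart}. For
$I\subseteq\{1,\dots,s\}$, let $\delta_I(a,b)$ be the vertex which agrees with
$a$ in the coordinates in $I$, and with $b$ in the other coordinates. By the
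claim and Theorem \ref{t:cart}, each $\bar d$ is equal to one of the $\delta_I$.
There are $2^s\le|Q|\le n$ of these operations. We list those that are
homomorphisms.
\end{proof}

When $\zeta$ is the equality relation, Proposition \ref{p:list} already finds
all direct decompositions of $A$, with no further hypothesis.

\section{Normal maps and linear equations}

The last two identities in Definition \ref{d:split} involve $d$ composed with
itself, and do not give linear conditions on $d$. So we drop them for now.

\begin{Defi} \label{d:normal}
A \emph{normal map} of $A$ is a homomorphism $d\colon A^2\to A$ such that
$d(x,x)=x$ for all $x\in A$. If $\delta$ is a splitting of $A/\zeta$, then a
\emph{lift} of $\delta$ is a normal map $d$ such that
$d(x,y)\in\delta(\bar x,\bar y)$ for all $x,y\in A$.
\end{Defi}

When $A$ is a group, the normal maps are those of the form
$d(x,y)=f(x)\chi(y)$, where $f$ and $\chi$ are endomorphisms with commuting
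images such that $f(x)\chi(x)=x$. In other words, $f$ is a normal endomorphism,
and this explains the name.

We first describe the $\zeta$-classes. The argument for (a) and (b) below is the
usual one for abelian congruences \cite{FM}, arranged so that it only needs
polynomials of bounded arity.

\begin{Lem} \label{l:affine}
Let $A$ be a finite algebra with a Taylor term. Let $m$ be as in Theorem
\ref{t:HM} for the congruence $\zeta$ (see Lemma \ref{l:zeta}(a)).
\begin{enuma}
\item For each $\zeta$-class $X$ and each $o\in X$, the operation
$x+y=m(x,o,y)$ makes $X$ into an abelian group with zero element $o$, in which
$m(x,y,z)=x-y+z$.
\item Let $f$ be an $r$-ary polynomial, let $X_1,\dots,X_r$ be $\zeta$-classes,
and let $X$ be the class containing $f(X_1\times\dots\times X_r)$. Then for any
choice of zero elements, there are $b\in X$ and homomorphisms
$\varphi_i\colon X_i\to X$ such that $f(\bt x)=b+\sum_i\varphi_i(x_i)$ on
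$X_1\times\dots\times X_r$.
\item The restriction of $m$ to each $\zeta$-class can be computed in polynomial
time from the tables of $A$.
\end{enuma}
\end{Lem}

\begin{proof}
Let $f$ be a ternary polynomial, and let $\bt x,\bt y,\bt z$ lie in the same
product $X_1\times X_2\times X_3$ of $\zeta$-classes. We first show that
\begin{equation} \label{e:commute}
f(m(\bt x,\bt y,\bt z))=m(f(\bt x),f(\bt y),f(\bt z)).
\end{equation}
Consider the polynomial
\[ H(\bt u,\bt v)=m\bigl(f(m(\bt u,\bt y,\bt v)),\,f(\bt v),\,f(\bt z)\bigr)
   \qquad(\bt u,\bt v\in A^3). \]
Then $H(\bt y,\bt y)=f(\bt z)=H(\bt y,\bt z)$. Replace the first argument $\bt y$
by $\bt x$, one coordinate at a time. At each step, we are applying Definition
\ref{d:zeta} to a polynomial in the four variables $u_i,v_1,v_2,v_3$, so the
equality is preserved. Thus $H(\bt x,\bt y)=H(\bt x,\bt z)$. These two elements
are the right and the left side of \eqref{e:commute}, respectively.

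\smallskip

\noindent\textbf{(a) } The class $X$ is closed under $m$, and $o$ is neutral for
$+$. By \eqref{e:commute} applied to the polynomial $+$,
\[ m(x,y,z)+m(x',y',z')=m(x+x',\,y+y',\,z+z') \]
for all elements of $X$. Taking $y=y'=o$, we get
$(x+z)+(x'+z')=(x+x')+(z+z')$, so $+$ is commutative and associative. Also,
\begin{align*}
m(x,y,z)+y&=m(x,y,z)+m(o,o,y)=m(x,y,z+y)\\
          &=m(x,o,z)+m(o,y,y)=x+z.
\end{align*}
The case $x=z=o$ shows that inverses exist, and then $m(x,y,z)=x-y+z$.

\smallskip

\noindent\textbf{(b) } A map between abelian groups that commutes with $x-y+z$ is
a homomorphism plus a constant. So for $r\le2$, the statement follows from
\eqref{e:commute} and (a). For general $r$, apply this to the binary polynomials
obtained by fixing all but two variables. It shows that the change in
$f(\bt x)$ caused by changing $x_i$ is not affected by a change in any one other
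coordinate, and hence is independent of all of the other coordinates. So if
$\bt o$ is the tuple of zero elements, then
$f(\bt x)=f(\bt o)+\sum_i\varphi_i(x_i)$, where
\[ \varphi_i(x)=f(o_1,\dots,o_{i-1},x,o_{i+1},\dots,o_r)-f(\bt o). \]
Each $\varphi_i$ is a homomorphism by the case $r=1$.

\smallskip

\noindent\textbf{(c) } Let $a,b,c$ lie in one class. By Lemma
\ref{l:routine}(a), we can list all quadruples
\[ \bigl(q(a,b,b),\,q(b,b,b),\,q(b,b,c),\,q(a,b,c)\bigr) \]
for ternary polynomials $q$. At least one of them begins with $a,b,c$, namely
that for $q=m$. By (b), each quadruple which begins with $a,b,c$ ends with
$a-b+c=m(a,b,c)$.
\end{proof}

In a monoid, we only need to understand the class of the identity.

\begin{Lem} \label{l:monoid}
If $A$ is a finite monoid, then $Z=\bar1$ is a group, and consists of central
units of $A$.
\end{Lem}

\begin{proof}
Fix $a\in Z$. By Definition \ref{d:zeta} with $h(x,\bt y)=xy_1$, left
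multiplication by $a$ is injective. So some positive power of $a$ is equal to
$1$. Now take $h(x,\bt y)=y_1xy_2$. For each $y\in A$, we have
$h(1,y,1,1)=h(1,1,y,1)$, and hence $ya=ay$. Finally, $Z$ is closed under
multiplication since $\zeta$ is a congruence.
\end{proof}

It will be convenient to allow side conditions. A \emph{constraint} on $A$ is a
triple $(P,P',\theta)$, where $P,P'\subseteq A^2$ and $\theta$ is a congruence.
A normal map $d$ \emph{satisfies} the constraint if
\begin{itemize}
\item $d(x,y)=y$ for all $(x,y)\in P$;
\item $d(x,y)=x$ for all $(x,y)\in P'$; and
\item $(d(x,y),x)\in\theta$ for all $x,y\in A$.
\end{itemize}
When $d$ is a splitting, this means that $P\subseteq\alpha_d\subseteq\theta$ and
$P'\subseteq\beta_d$.

\begin{Prop} \label{p:lift}
Let $A$ be a finite algebra that has a Taylor term or is a monoid. There is a
polynomial time procedure which, given $A$, a splitting $\delta$ of $A/\zeta$
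and a constraint, either fails or returns a lift of $\delta$ satisfying the
constraint. It does not fail if $\delta=\bar d_0$ for some splitting $d_0$ of $A$
that satisfies the constraint.
\end{Prop}

\begin{proof}
One can read off from the tables whether or not $A$ is a monoid, so the two
cases can be handled separately.

\smallskip

\noindent\textbf{Case 1: } Assume $A$ has a Taylor term. Choose a zero element in
each $\zeta$-class, and compute the group structures by Lemma \ref{l:affine}(c).
For each $(x,y)\in A^2$, regard $d(x,y)$ as an unknown in the group
$X_{xy}=\delta(\bar x,\bar y)$. Then $d$ is a normal map if and only if
$d(x,x)=x$ for all $x$, and
\[ d(f(\bt x),f(\bt y))=f\bigl(d(x_1,y_1),\dots,d(x_r,y_r)\bigr) \]
for each $r$-ary basic operation $f$ and all $\bt x,\bt y\in A^r$. There are
$(n^r)^2$ such equations for each $f$. Both sides lie in the same class, since
$\delta$ is a homomorphism, and the equations are linear by Lemma
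\ref{l:affine}(b).

The intersection of $X_{xy}$ with a $\theta$-class is closed under $m$, and so is
either empty or a coset of a subgroup. Hence each condition in the constraint
is either impossible, or says that one unknown lies in a given coset. By Lemma
\ref{l:routine}(b), we find a lift of $\delta$ satisfying the constraint
whenever there is one.

\smallskip

\noindent\textbf{Case 2: } Assume $A$ is a monoid, let $Z$ be as in Lemma
\ref{l:monoid}, and set
\[ B^*=\{b\in A\mid\delta(\bar1,\bar b)=\bar1\} \qquad\text{and}\qquad
   C^*=\{c\in A\mid\delta(\bar c,\bar1)=\bar1\}. \]
For each $x\in A$, choose $b_x\in B^*$ and $c_x\in C^*$ such that $x=b_xc_x$. The
procedure fails if this cannot be done. Introduce unknowns $z_x\in Z$, and set
\begin{equation} \label{e:ansatz}
d(x,y)=b_xc_y\,z_xz_y^{-1}.
\end{equation}
Then $d(x,x)=x$. Each of the equations $d(xx',yy')=d(x,y)d(x',y')$, and each
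condition in the constraint, can be written in the form $(uL,v)\in\eta$. Here
$u,v\in A$ are known, $L$ is a product of unknowns and their inverses, and
$\eta$ is either $\theta$ or the equality relation. The abelian group $Z$ acts
on $A/\eta$, so the set of $L\in Z$ that satisfy such a condition is either empty
or a coset of a stabilizer. Thus Lemma \ref{l:routine}(b) applies. If it gives a
solution and the resulting $d$ is a lift of $\delta$, we return $d$. Otherwise,
the procedure fails.

Now assume that $\delta=\bar d_0$, where $d_0$ satisfies the constraint and is
defined by a decomposition $A=A_1\times A_2$. Then
\[ B^*=\{b\mid(1,b_2)\in Z\} \qquad\text{and}\qquad
   C^*=\{c\mid(c_1,1)\in Z\}. \]
So $x=(x_1,1)(1,x_2)$ is a factorization of the required kind. Let $b=b_x$ and
$c=c_x$ be the factors that were actually chosen, and set
$z_x=(c_1,1)(1,b_2)^{-1}\in Z$. Then $b_xz_x=(x_1,1)$ and
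$c_xz_x^{-1}=(1,x_2)$, so \eqref{e:ansatz} gives $d=d_0$ for these values of the
unknowns. Thus the system is solvable. Since $Z=\bar1$, the $\zeta$-class of the
right side of \eqref{e:ansatz} does not depend on the unknowns. So every
solution gives a lift of $\delta$.
\end{proof}

\section{A Fitting lemma for normal maps}

We next show how to pass from a normal map to a splitting by iteration. This is
not possible for arbitrary normal maps. For example, the meet operation on a
two-element semilattice is a normal map, is unchanged by iteration in either
variable, and is not a splitting. The following lemma uses the assumption that
the map is already a splitting modulo $\zeta$.

\begin{Lem} \label{l:kernel}
Let $A$ be a finite algebra that has a Taylor term or is a monoid. Let $g$ be a
lift of a splitting $\delta$ of $A/\zeta$, and assume that $g(g(x,y),y)=g(x,y)$
for all $x,y\in A$. Then
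\[ g(g(x,y),z)=g(x,z) \qquad\text{for all $x,y,z\in A$.} \]
\end{Lem}

\begin{proof}
It suffices to prove that for all $x,x',y,z\in A$,
\begin{equation} \label{e:kernel}
g(x,y)=g(x',y) \quad\Longrightarrow\quad g(x,z)=g(x',z),
\end{equation}
since we can then take $x'=g(x,y)$. So assume that $g(x,y)=g(x',y)$.

\smallskip

\noindent\textbf{Case 1: } Assume $A$ has a Taylor term $t$ of arity $k$. Set
\[ v=g(x,y)=g(x',y),\qquad u=g(x,z),\qquad u'=g(x',z),\qquad o=g(v,z). \]
In the decomposition of $A/\zeta$ defined by $\delta$, the elements $\bar x$,
$\bar x'$ and $\bar v$ have the same first coordinate. Hence $u$, $u'$ and $o$
all lie in the same $\zeta$-class $X$.

Fix $1\le i\le k$. By the $i$-th Taylor identity, there are
$\bt a,\bt a'\in\{x,x'\}^k$ such that $a_i=x$, $a'_i=x'$, and
$t(\bt a)=t(\bt a')$. Let $\bt b$ be the tuple with $z$ in position $i$ and $y$
in all other positions. Since $g$ is a homomorphism,
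\[ t(v,\dots,u,\dots,v)=g(t(\bt a),t(\bt b))=g(t(\bt a'),t(\bt b))
   =t(v,\dots,u',\dots,v), \]
where $u$ and $u'$ are in position $i$. The map $g(-,z)$ commutes with $t$, since
$t(z,\dots,z)=z$. It sends $v$ to $o$, and it fixes $u$ and $u'$ by the
hypothesis on $g$. Upon applying it to the last equation, we get
\begin{equation} \label{e:ti}
t(o,\dots,u,\dots,o)=t(o,\dots,u',\dots,o).
\end{equation}

Take $o$ as the zero element of $X$. By Lemma \ref{l:affine}(b), and since $t$
is idempotent, there are endomorphisms $\varphi_1,\dots,\varphi_k$ of $X$ with
sum the identity such that $t(\bt x)=\sum_j\varphi_j(x_j)$ on $X^k$. By
\eqref{e:ti}, $\varphi_i(u)=\varphi_i(u')$ for each $i$. Summing over $i$, we
conclude that $u=u'$.

\smallskip

\noindent\textbf{Case 2: } Assume $A$ is a monoid, and set $f=g(-,1)$ and
$\chi=g(1,-)$. These are endomorphisms of $A$, $f^2=f$ by the hypothesis on $g$,
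and $g(a,b)=f(a)\chi(b)$ for all $a,b\in A$. The $\zeta$-class of $f(\chi(y))$
is $\delta(\delta(\bar1,\bar y),\bar1)=\bar1$, so $f(\chi(y))$ is a unit by Lemma
\ref{l:monoid}. Apply $f$ to the equation $f(x)\chi(y)=f(x')\chi(y)$, and cancel
this unit. We get $f(x)=f(x')$, and hence $g(x,z)=g(x',z)$.
\end{proof}

\begin{Prop} \label{p:fitting}
Let $A$ be a finite algebra that has a Taylor term or is a monoid, and let $d$
be a lift of a splitting $\delta$ of $A/\zeta$. Set $N=n!$, and define
\[ g(x,y)=\bigl(d(-,y)\bigr)^N(x) \qquad\text{and}\qquad
   e(x,y)=\bigl(g(x,-)\bigr)^N(y), \]
where the exponents denote iterated composition. Then
\begin{enuma}
\item $e$ is a splitting of $A$;
\item $e$ satisfies each constraint that is satisfied by $d$; and
\item $e$ can be computed from $d$ in polynomial time.
\end{enuma}
\end{Prop}

\begin{proof}
\textbf{(a) } If $d'$ is a lift of $\delta$, then so is
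$(x,y)\mapsto d(d'(x,y),y)$. This holds since that map is a composite of
homomorphisms, is the identity on the diagonal, and since
$\delta(\delta(\bar x,\bar y),\bar y)=\delta(\bar x,\bar y)$. So $g$ is a lift of
$\delta$ by induction. By the same argument in the second variable, $e$ is also
a lift of $\delta$.

The $N$-th power of each self map of $A$ is idempotent. So
$g(g(x,y),y)=g(x,y)$, and Lemma \ref{l:kernel} shows that
$g(g(x,y'),-)=g(x,-)$ for all $x,y'\in A$. Since $e(x,y)$ has the form $g(x,y')$
for some $y'$, we have $g(e(x,y),-)=g(x,-)$. Upon taking $N$-th powers, we get
\[ e(e(x,y),z)=e(x,z). \]

Also, $e(x,e(x,y))=e(x,y)$ by the choice of $N$. So Lemma \ref{l:kernel} applies
to the map $(x,y)\mapsto e(y,x)$, which is a lift of the splitting
$(a,b)\mapsto\delta(b,a)$. It gives
\[ e(x,e(y,z))=e(x,z). \]
Thus $e$ is a splitting.

\smallskip

\noindent\textbf{(b) } If $d(x,y)=x$, then $g(x,y)=x$, and hence $e(x,y)=x$ since
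$g(x,x)=x$. If $d(x,y)=y$, then $g(x,y)=y$ since $d(y,y)=y$, and hence
$e(x,y)=y$. If each of the maps $d(-,y)$ sends each $\theta$-class into itself,
then so does each $g(-,y)$. In this case $(e(x,y),x)\in\theta$, again since
$e(x,y)$ has the form $g(x,y')$.

\smallskip

\noindent\textbf{(c) } The integer $N$ has $O(n\log n)$ binary digits, so the
powers can be computed by repeated squaring.
\end{proof}

\section{The factorization algorithm}

The three steps can now be put together.

\begin{Thm} \label{t:main}
There is a polynomial time algorithm with the following input: a finite algebra
$A$ that has a Taylor term or is a monoid, subsets $P,P'\subseteq A^2$, and a
congruence $\theta$ of $A$. It decides whether $A$ has a splitting $d$ such that
\[ P\subseteq\alpha_d\subseteq\theta \qquad\text{and}\qquad
   P'\subseteq\beta_d, \]
and it returns such a splitting if there is one.
\end{Thm}

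\begin{proof}
Compute $\zeta$, and the list of at most $n$ splittings of $A/\zeta$ in
Proposition \ref{p:list}(b). For each $\delta$ in the list, run the procedure of
Proposition \ref{p:lift} with the constraint $(P,P',\theta)$. If one of these
runs returns a lift, then Proposition \ref{p:fitting} converts it into a
splitting of $A$ that satisfies the constraint, and we return that splitting.

Conversely, if $d_0$ is a splitting that satisfies the constraint, then
$\bar d_0$ is in the list, and the procedure does not fail for
$\delta=\bar d_0$. So if all runs fail, we can report that there is no such
splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
If $n=1$, return the empty product. Otherwise, apply Theorem \ref{t:main} with
$\theta=A^2$, $P=\{(a,b)\}$ and $P'=\{(a',b')\}$, for all $a\ne b$ and
$a'\ne b'$ in $A$. A splitting is proper exactly when it satisfies one of these
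constraints. So we either learn that $A$ is indecomposable, or find a proper
splitting $d$, and with it an isomorphism
$A\cong A/\alpha_d\times A/\beta_d$.

Each quotient of an algebra with a Taylor term has a Taylor term, and each
quotient of a monoid is a monoid. So we can continue with the two factors. The
final product has at most $\log_2n$ factors, and hence fewer than $2\log_2n$
algebras are examined in all.
\end{proof}

Recall that a \emph{factor congruence} is the kernel of the projection onto a
direct factor.

\begin{Cor} \label{c:factor}
Let $A$ be a finite algebra that has a Taylor term or is a monoid. One can
decide in polynomial time whether a given congruence $\theta$ is a factor
congruence, and if it is, find a congruence $\theta'$ such that the natural map
$A\to A/\theta\times A/\theta'$ is an isomorphism.
\end{Cor}

\begin{proof}
Apply Theorem \ref{t:main} with $P=\theta$ and $P'=\varnothing$, and set
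$\theta'=\beta_d$.
\end{proof}

\section{NP-completeness for arbitrary algebras}

The proof of Theorem \ref{ThB} relates two-element direct factors to
automorphisms of order two without fixed points. Problems about such
automorphisms of graphs were shown to be NP-complete by Lalonde \cite{Lalonde}
and Lubiw \cite{Lubiw}. We give a direct reduction from \emph{positive
one-in-three satisfiability}. An instance of that problem consists of variables
$1,\dots,r$ and of $s\ge1$ clauses, each of which is a triple $(i_1,i_2,i_3)$ of
variables. It is NP-complete to decide whether there is an assignment
$\{1,\dots,r\}\to\F_2$ which gives the value $1$ to exactly one variable in each
clause (see \cite{Schaefer} and \cite[Problem LO4]{GJ}).

Let $H$ be the group of order $16$ generated by the matrices
\[ \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
   \sigma_2=\begin{pmatrix}0&-\sqrt{-1}\\\sqrt{-1}&0\end{pmatrix},\qquad
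   \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \]
Their images form a basis for $H/\{\pm I\}\cong\F_2^3$. Let
$\xi_1,\xi_2,\xi_3\colon H\to\F_2$ be the corresponding coordinates, and set
$\pi=\xi_1+\xi_2+\xi_3$. The elements $h$ with $\pi(h)=1$ are the $\pm\sigma_j$,
which have order $2$, and $\pm\sigma_1\sigma_2\sigma_3=\pm\sqrt{-1}\,I$, which
have order $4$. Thus
\begin{equation} \label{e:pauli}
\pi(h)=1 \text{ and } h^2=I \quad\Longrightarrow\quad
\xi_j(h)=1 \text{ for exactly one $j$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThB}]
The problem is in NP, since a proper splitting can be guessed and checked.

Fix an instance as above. By Bertrand's postulate, there is a prime $p$ with
$9s+3r+2\le p\le2(9s+3r+2)$, and it can be found by trial division in polynomial
time. Set $M=p-8s-2r$, so that $M\ge r+s+2$. Let $A$ be the disjoint union of the
following groups, which we call \emph{pieces}. Each comes with a homomorphism
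$\pi$ onto $\F_2$.
\begin{itemize}
\item For each clause $C$, a copy $H_C$ of $H$, with $\pi$ as above.
\item For each variable $i$, a copy $V_i$ of $\F_2^2$, with $\pi$ the first
coordinate.
\item Copies $L_1,\dots,L_M$ of $\F_2$, with $\pi$ the identity.
\end{itemize}
Thus $|A|=2p$. Number the pieces of the first two types from $1$ to $r+s$. In
each piece, choose three elements of $\pi^{-1}(1)$, not necessarily distinct,
which generate that piece. We give $A$ the following seven unary operations.
\begin{itemize}
\item For $j=1,2,3$, $\rho_j$ is right multiplication in each piece by its $j$-th
chosen element.
\item For $j=1,2,3$ and each clause $C=(i_1,i_2,i_3)$, $\phi_j$ sends $h\in H_C$
to $(\pi(h),\xi_j(h))\in V_{i_j}$. It is the identity on all other pieces.
\item The operation $\lambda$ sends the piece numbered $k$ to $L_k$ via $\pi$. It
sends $L_k$ to $L_{k-1}$ via $\pi$ when $k>1$, and is the identity on $L_1$.
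\end{itemize}
The $\phi_j$ and $\lambda$ restrict to group homomorphisms between pieces. We
will show that $A$ is decomposable if and only if the instance has a solution.

Assume first that $i\mapsto x_i$ is a solution. Choose an element $a_G$ of each
piece $G$, as follows. In $L_k$ take the nonzero element, in $V_i$ take
$(1,x_i)$, and in $H_C$ take $\sigma_j$, where $j$ is the unique index such that
$x_{i_j}=1$. Each $a_G$ has order $2$, and $\pi(a_G)=1$. Let $\tau$ be left
multiplication by $a_G$ on each piece $G$. Then $\tau$ commutes with the
$\rho_j$. It also commutes with the $\phi_j$ and with $\lambda$, since these send
each $a_G$ to the element chosen in the target piece. So $\tau$ is an
automorphism of $A$ of order $2$, and $\pi\circ\tau=\pi+1$.

Let $T$ be the algebra on $\F_2$ in which the $\rho_j$ add $1$ and the other
operations are the identity. Then $\pi\colon A\to T$ is a homomorphism, and is
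bijective on each orbit of $\tau$. Hence
$A\cong T\times(A/\langle\tau\rangle)$, and $A$ is decomposable.

Conversely, assume that $A$ is decomposable. Since $|A|=2p$, we have
$A\cong T\times B$ for some algebra $T$ with two elements. If a basic operation
were constant on $T$, then all of its fibers in $A$ would have even size. But
each basic operation has a fiber with one element: the $\rho_j$ are bijective,
each element of $L_1$ has exactly one preimage under $\phi_j$, and each element
of $L_{M-1}$ has exactly one preimage under $\lambda$. So all basic operations
of $T$ are permutations, and the transposition of $T$ is an automorphism. It
induces an automorphism $\tau$ of $A$ of order $2$ with no fixed points.

The pieces are the orbits of the group generated by the $\rho_j$, and hence are
permuted by $\tau$. The pieces with two elements are the $L_k$. These are
distinguished from each other by the number of applications of $\lambda$ needed
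to reach a fixed point of $\lambda$. The remaining pieces are distinguished by
their images under $\lambda$. So $\tau$ sends each piece $G$ to itself. Since it
commutes with all right multiplications, it acts on $G$ as left multiplication
by some element $a_G$ of order $2$.

In particular, $a_{L_k}$ is nonzero for each $k$. Since $\tau$ commutes with
$\lambda$, we get $\pi(a_G)=1$ for all $G$. Write $a_{V_i}=(1,x_i)$. Since $\tau$
commutes with the $\phi_j$, we have $\xi_j(a_{H_C})=x_{i_j}$ for each clause
$C=(i_1,i_2,i_3)$ and each $j$. So by \eqref{e:pauli}, the assignment
$i\mapsto x_i$ is a solution.
\end{proof}

A \emph{strong idempotent Mal'cev condition} is a finite set $\Sigma$ of
identities, in some set of operation symbols, which includes
$f(x,\dots,x)=x$ for each symbol $f$. An algebra \emph{satisfies} $\Sigma$ if it
has term operations for which these identities hold. The condition is
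\emph{trivial} if the identities can be satisfied by projections on a
two-element set.

\begin{Cor} \label{c:dich}
Let $\Sigma$ be a strong idempotent Mal'cev condition. For finite algebras that
satisfy $\Sigma$, decomposability can be decided in polynomial time if $\Sigma$
is nontrivial, and is NP-complete if $\Sigma$ is trivial.
\end{Cor}

\begin{proof}
By a theorem of Taylor \cite{Taylor} (see also \cite[Chapter 9]{HM}), an algebra
that satisfies a nontrivial condition $\Sigma$ has a Taylor term. So Theorem
\ref{ThA} applies in this case. If $\Sigma$ is trivial, then every algebra
satisfies it, and Theorem \ref{ThB} applies.
\end{proof}

We finish by noting what these results do not settle. Corollary \ref{c:dich}
does not classify all varieties: monoids in general have no Taylor term, and yet
can be factored in polynomial time. We have not determined the complexity for
semigroups without an identity, nor for idempotent algebras without a Taylor
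term. Proposition \ref{p:list} holds in both cases, so what remains is to lift a
given splitting of $A/\zeta$ to $A$. Also, the polynomial bound in Theorem
\ref{ThA} has large degree, and we have made no attempt to lower it.

\end{document}
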